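\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Code}{Code}

\title{Universal $\aleph_1$-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20K20. Secondary: 03C55, 03E35, 03E75}

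\begin{document}

\begin{abstract}
An abelian group is $\aleph_1$-free if its countable subgroups are free. We study Shelah's problem of finding the cardinals in which there is a universal $\aleph_1$-free group.

\begin{theorem*}
Let $\lambda$ be an uncountable cardinal, and consider $\aleph_1$-free groups with pure embeddings.
\begin{itemize}
\item If $\lambda$ is a strong limit, then there is a universal group of cardinality $\lambda$ if and only if $\cf(\lambda)=\aleph_0$.
\item There is none if $\lambda\leq 2^{2^{\aleph_0}}$, or if $\lambda$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$ for some infinite $\mu$.
\item Existence in $\aleph_\omega$ is independent of ZFC, even if we are given that $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$ and $2^{\aleph_2}=2^{\aleph_\omega}=\aleph_{\omega+1}$.
\end{itemize}
For $\lambda\geq 2^{\aleph_0}$ the same statements hold with arbitrary embeddings.
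\end{theorem*}

In particular, ZFC proves that there is a universal $\aleph_1$-free group of cardinality $\beth_\omega$, and under GCH there is one exactly in the cardinals of countable cofinality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All groups in this paper are abelian, and $\cc=2^{\aleph_0}$. An $\aleph_1$-free group $U$ of cardinality $\lambda$ is \emph{universal} if every $\aleph_1$-free group of cardinality at most $\lambda$ embeds into $U$. It is \emph{purely universal} if the embeddings can be chosen to be pure.

Kojman and Shelah \cite{KS} showed that the existence of universal abelian groups depends on cardinal arithmetic. For $p$-groups and torsion-free groups, the problem of finding the relevant cardinals is \cite[Problem 5.1]{Fu}. In \cite{Sh01}, Shelah divided the cardinals into cases and took up the problem for three classes: reduced torsion-free groups, reduced separable $p$-groups, and $\aleph_1$-free groups. We deal with the third.

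\begin{question}\label{mainq}
In which uncountable cardinals is there a universal, or a purely universal, $\aleph_1$-free group?
\end{question}

For the first two classes there is a universal group whenever $\lambda^{\aleph_0}=\lambda$ or $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$ (see \cite[\S 0]{Sh01} and \cite[\S 1]{Sh17}). The $\aleph_1$-free groups behave differently, because they fail amalgamation. Non-existence for $\lambda=\lambda^{\aleph_0}$ is announced in \cite[\S 0]{Sh01}, and a version for pure embeddings is proved in \cite[\S 1]{Sh17}. Section 3 of \cite{Sh01} studies the class by the method which, for separable $p$-groups, gives non-existence in regular $\lambda>\beth_\omega$ with $\mu^+<\lambda<\mu^{\aleph_0}$. On the positive side, a general theorem of Grossberg and Shelah \cite[\S 5]{GS} applies to strong limit cardinals of countable cofinality above a compact cardinal. As far as we know, no uncountable universal $\aleph_1$-free group had been obtained in ZFC.

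Our first result provides such groups. It settles Subcase 6a in the list of \cite[\S 0]{Sh01}.

\textbf{Corollary \ref{strong}.} \textit{If $\lambda$ is an uncountable strong limit cardinal of countable cofinality, then there is a purely universal $\aleph_1$-free group of cardinality $\lambda$.}

Our second group of results is negative. Its main ingredient is that, under an arbitrary embedding, the image of one well-chosen element controls the images of countably many others. This makes pcf hypotheses unnecessary, and it handles all cardinals between $\cc$ and $2^\cc$ at once, including singular cardinals and their successors.

\textbf{Theorem \ref{negative}.} \textit{Let $\lambda$ be uncountable. Assume that $\lambda\leq 2^{\cc}$, or $\lambda^{\aleph_0}=\lambda$, or $\lambda$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$ for some infinite $\mu$. Then there is no purely universal $\aleph_1$-free group of cardinality $\lambda$. If $\lambda\geq\cc$, there is no universal one.}

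Under the singular cardinals hypothesis (SCH), these two results decide the existence of a purely universal group in every cardinal, apart from the cardinals of countable cofinality above $2^\cc$ that are not strong limits. These belong to Subcase 6b of \cite[\S 0]{Sh01}. Our main result is that cardinal arithmetic does not decide this case.

\textbf{Theorem \ref{indep}.} \textit{If ZFC is consistent, then each of the following is consistent with $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$ and $2^{\aleph_2}=2^{\aleph_\omega}=\aleph_{\omega+1}$.
\begin{enumerate}
\item There is no universal $\aleph_1$-free group of cardinality $\aleph_\omega$.
\item There is a purely universal $\aleph_1$-free group of cardinality $\aleph_\omega$.
\end{enumerate}}

Two parts of Question \ref{mainq} remain open: arbitrary embeddings below the continuum, and certain cardinals above $2^\cc$ which exist only if SCH fails. They are stated in Question \ref{left}.

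Section 2 collects the algebra that we need. Section 3 identifies a supply of amalgamation bases and derives universal groups from a combinatorial principle. Section 4 contains the negative results. Section 5 constructs the two models of Theorem \ref{indep}.

\section{Preliminaries}

We refer to \cite{Fu} and \cite{EM} for abelian groups and to \cite{Je} for set theory. Countable sets may be finite.

\subsection{$\aleph_1$-free groups}
The next fact is Pontryagin's criterion together with its usual consequences (see \cite[\S IV.2]{EM}).

\begin{fact}\label{pont}
A group is $\aleph_1$-free if and only if it is torsion-free and its subgroups of finite rank are finitely generated. The class of $\aleph_1$-free groups is closed under subgroups, products, extensions, and directed unions of pure subgroups.
\end{fact}

A subgroup $A$ of a torsion-free group $G$ is pure if and only if $G/A$ is torsion-free. A homomorphism between torsion-free groups is a pure embedding if and only if it is injective after tensoring with each prime field. If $A$ is a subgroup of both $G$ and $H$, then the pushout $P=G\oplus_AH$ contains $G$ and $H$, with $P/G\cong H/A$ and $P/H\cong G/A$.

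\subsection{Completions}
Let $J$ be the ring of $2$-adic integers. An $\aleph_1$-free group $U$ is a subgroup of its $2$-adic completion $\widehat U$, and $U/2U=\widehat U/2\widehat U$. Moreover, $\widehat U$ is the completion of a free $J$-module. Having fixed a basis of that module, we regard each $z\in\widehat U$ as a family $(z(i))_i$ of elements of $J$ such that, for every $n$, almost all $z(i)$ lie in $2^nJ$. In particular $\supp z=\{i: z(i)\neq0\}$ is countable.

\begin{lemma}\label{irr}
If $U$ is $\aleph_1$-free, $0\neq u\in U$ and $\pi\in J\setminus\QQ$, then $\pi u\notin U$.
\end{lemma}
\begin{proof}
Otherwise $u$ and $\pi u$ lie in a finitely generated pure subgroup of $U$. A basis of this subgroup is independent modulo $2\widehat U$, so it is $J$-independent. Comparing the coefficients of $u$ and $\pi u$ gives $\pi\in\QQ$.
\end{proof}

Let $F$ be free with basis $X$. Call a family $Y$ of elements of $\widehat F$ \emph{admissible} if no non-trivial $J$-linear combination of its members has finite support with respect to $X$. In this case put
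\[G(Y)=\{z\in\widehat F: 2^nz\in\langle X\cup Y\rangle\text{ for some }n\}.\]

\begin{lemma}\label{GY}
If $Y$ is admissible, then $G(Y)$ is $\aleph_1$-free. Every homomorphism $f$ from $G(Y)$ to an $\aleph_1$-free group $U$ is a restriction of the continuous $J$-linear map $\widehat f:\widehat F\to\widehat U$ which extends $f\rest F$.
\end{lemma}
\begin{proof}
The set $X\cup Y$ is $J$-independent. A subgroup of finite rank of $G(Y)$ therefore lies in the $\ZZ[1/2]$-span of a finite $Y_0\subseteq X\cup Y$. Choose $|Y_0|$ coordinates on which $Y_0$ has non-zero determinant, say of valuation $m$. By Cramer's rule the coefficients of the elements of the subgroup lie in $2^{-m}J\cap\ZZ[1/2]=2^{-m}\ZZ$. So the subgroup is finitely generated. The second assertion holds because $G(Y)\cap2^n\widehat F=2^nG(Y)$, so that $F$ is $2$-adically dense in $G(Y)$.
\end{proof}

\section{Existence of universal groups}

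This section builds universal groups by amalgamating along pushouts of pure embeddings. That technique is used in \cite[\S4]{Ma} for classes which contain all such pushouts. Our class does not, so we first have to find the groups over which it works.

\subsection{Absolutely closed groups}

\begin{defin}
A subgroup $A$ of an $\aleph_1$-free group $G$ is \emph{closed} if $G/A$ is $\aleph_1$-free. An $\aleph_1$-free group is \emph{absolutely closed} if it is closed in every $\aleph_1$-free group which contains it as a pure subgroup.
\end{defin}

The second notion is a relative of compactness with respect to a radical \cite{Fa}. Part (3) of the next lemma is the Kaplansky property of \v{S}aroch and Trlifaj \cite{ST}, with the bound that we need.

\begin{lemma}\label{closed}
Let $G$ be $\aleph_1$-free.
\begin{enumerate}
\item Intersections of closed subgroups are closed, and so are closed subgroups of closed subgroups. If $A$ is closed in $G$ and $H\leq G$, then $A\cap H$ is closed in $H$.
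\item The union of a countably directed family of closed subgroups is closed.
\item Every $X\subseteq G$ lies in a closed subgroup of cardinality at most $(|X|+2)^{\aleph_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Fact \ref{pont}. For (2), let $A$ be the union and let $C\leq G$ be countable. Some member $A'$ of the family satisfies $C\cap A=C\cap A'$, so $(C+A)/A\cong(C+A')/A'$ is free.

For (3), close off in $\omega_1$ steps to obtain a subgroup $A\supseteq X$ of the stated size with the following property: every countable system of linear equations with constants in $A$ which is solvable in $G$ is solvable in $A$. Let $C\leq G$ be countable. Applying this property to the addition table of $C$ gives a homomorphism $h:C\to A$ which fixes $C\cap A$ pointwise. The map $c\mapsto c-h(c)$ has kernel $C\cap A$. Thus $(C+A)/A$ embeds into $G$, and so it is free.
\end{proof}

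\begin{lemma}\label{ac}
Let $G$ be $\aleph_1$-free.
\begin{enumerate}
\item $G$ is a pure subgroup of an absolutely closed group of cardinality at most $(|G|+2)^{\aleph_0}$.
\item If $A$ is closed in $G$, then $G$ is absolutely closed if and only if both $A$ and $G/A$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Call a pure $\aleph_1$-free extension $H$ of $G$ \emph{tight} if no proper closed subgroup of $H$ contains $G$. By Lemma \ref{closed}, tight extensions have cardinality at most $(|G|+2)^{\aleph_0}$, and the union of a pure chain of tight extensions is tight. So some tight $H$ is not a proper pure subgroup of another tight extension.

Let $H$ be pure in an $\aleph_1$-free group $H'$, and let $H''$ be the least closed subgroup of $H'$ containing $H$. A closed subgroup of $H''$ which contains $G$ must contain $H$, and it is closed in $H'$, so it equals $H''$. Hence $H''$ is tight and $H=H''$. This shows that $H$ is absolutely closed.

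(2) Suppose that $G$ is absolutely closed. Let $A$ be pure in an $\aleph_1$-free group $H$. The pushout $P=G\oplus_AH$ is an extension of $H$ by $G/A$, so it is $\aleph_1$-free. As $P/G\cong H/A$ is torsion-free, $G$ is pure in $P$. Therefore $H/A$ is $\aleph_1$-free.

Next let $G/A$ be pure in an $\aleph_1$-free group $H$. Since $\operatorname{Ext}(H,A)\to\operatorname{Ext}(G/A,A)$ is onto, there is $G'\supseteq G$ with $G'/A=H$. Then $G'$ is $\aleph_1$-free and $G$ is pure in it, so $H/(G/A)\cong G'/G$ is $\aleph_1$-free.

Conversely, suppose that $A$ and $G/A$ are absolutely closed, and let $G$ be pure in an $\aleph_1$-free group $H$. Then $H/A$ is $\aleph_1$-free and contains $G/A$ as a pure subgroup. So $H/G$ is $\aleph_1$-free.
\end{proof}

\subsection{Amalgams of overlapping groups}
To work below $2^\nu$, we must place $2^\nu$ groups of cardinality $\nu$ on a smaller set. They will overlap in many ways, and we use bases to control the overlaps. Below, $K$ ranges over the prime fields.

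\begin{defin}
A \emph{marked group} is an $\aleph_1$-free group $G$ together with subsets $B_K(G)\subseteq G$ such that $(1\otimes b)_{b\in B_K(G)}$ is a basis of $K\otimes G$. A \emph{marked subgroup} is a closed subgroup $D$ such that, for every $K$ and $x\in D$, the expansion of $1\otimes x$ involves only members of $B_K(G)\cap D$. As $D$ is pure, these sets make $D$ a marked group.

Marked groups $G$ and $H$ are \emph{compatible} if the set $G\cap H$ is a marked subgroup of both and inherits the same addition and marking from both.
\end{defin}

Intersections and countably directed unions of marked subgroups are marked subgroups. So each $X\subseteq G$ lies in a least marked subgroup $\langle X\rangle_G$. If $X$ is countable, then $|\langle X\rangle_G|\leq\cc$. To see this, alternate $\omega_1$ times between applying Lemma \ref{closed}(3) and adding the basis elements which occur in expansions.

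Let $\mathcal G$ be a non-empty family of pairwise compatible marked groups. We write $[\mathcal G]$ for the group generated by the set $\bigcup\mathcal G$ subject to the addition tables of the members of $\mathcal G$.

\begin{lemma}\label{amalgam}
If all members of $\mathcal G$ are absolutely closed, then $[\mathcal G]$ is $\aleph_1$-free and the natural map $G\to[\mathcal G]$ is a pure embedding for each $G\in\mathcal G$.
\end{lemma}
\begin{proof}
First, $B=\bigcup_{G\in\mathcal G}B_K(G)$ gives a basis of $K\otimes[\mathcal G]$. It clearly spans. The coordinate maps $G\to K^{(B)}$ agree on pairwise intersections, so they induce a linear map $K\otimes[\mathcal G]\to K^{(B)}$ which sends $B$ to the standard basis. Consequently:
\begin{itemize}
\item[$(*)$] If every member of a compatible family $\mathcal G'$ is a marked subgroup of a member of $\mathcal G$, and both $[\mathcal G']$ and $[\mathcal G]$ are torsion-free, then $[\mathcal G']\to[\mathcal G]$ is a pure embedding.
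\end{itemize}

We show by induction on $n$ that $[G_1,\dots,G_n]$ is absolutely closed whenever $G_1,\dots,G_n$ are absolutely closed and pairwise compatible. This is clear for $n=1$. For $n>1$, put $D_i=G_i\cap G_n$ for $i<n$. These are marked subgroups of $G_n$, so they are pairwise compatible, and they are absolutely closed by Lemma \ref{ac}(2). By induction,
\[S=[D_1,\dots,D_{n-1}]\quad\text{and}\quad T=[G_1,\dots,G_{n-1}]\]
are absolutely closed. By $(*)$, the maps $S\to T$ and $S\to G_n$ are pure embeddings. The presentations show that their pushout is $[G_1,\dots,G_n]$, so this group is an extension of $T$ by $G_n/S$. Now $S$ is closed in $G_n$, because $S$ is absolutely closed. Two applications of Lemma \ref{ac}(2) complete the induction.

Finally, $[\mathcal G]$ is the direct limit of the groups $[\mathcal G']$ for finite $\mathcal G'\subseteq\mathcal G$, and the connecting maps are pure embeddings by $(*)$.
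\end{proof}

\subsection{Universal groups}

\begin{defin}
For infinite cardinals $\nu\leq\chi$, the principle $\Code(\nu,\chi)$ states that there is a function $\Psi$, defined on the countable partial functions from $\nu$ to $\chi$, with the following property. For every function $F$ from the non-empty countable subsets of $\nu$ to $\chi$, there is $f:\nu\to\chi$ such that $F(X)=\Psi(f\rest X)$ for all $X\in\dom F$.
\end{defin}

In the next proof each function codes the previous one, a device which goes back to Devlin and Shelah \cite{DS}.

\begin{lemma}\label{step}
Assume $\Code(\nu,\chi)$ and $\chi^{\cc}=\chi$. Let $A$ be absolutely closed with $|A|\leq\chi$. Then $A$ has an absolutely closed pure extension $A'$ with $|A'|\leq\chi$ such that every group $E\supseteq A$ for which $E/A$ is absolutely closed of cardinality at most $\nu$ embeds purely into $A'$ over $A$.
\end{lemma}
\begin{proof}
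Consider all pairs $e=(H,c)$ of the following form: $H$ is a marked absolutely closed group whose underlying set is a subset of $\nu$ and whose zero is $0$, and $c:H\times H\to A$ is a symmetric factor set with $c(0,x)=0$. Let $E_e$ be $A\times H$ with addition
\[(a,x)+(b,y)=(a+b+c(x,y),x+y).\]
Every $E$ in the statement is isomorphic over $A$ to some $E_e$. Each $E_e$ is absolutely closed by Lemma \ref{ac}(2). Fix a marking of $A$. As $H$ is torsion-free, the sets $(B_K(A)\times\{0\})\cup(\{0\}\times B_K(H))$ mark $E_e$.

\fbox{Construction} Fix $\Psi$ witnessing $\Code(\nu,\chi)$. We define $f^e_n:\nu\to\chi$ for $n<\omega$, starting with $f^e_0=0$. For non-empty countable $X\subseteq\nu$, let $d^e_n(X)$ be the triple consisting of the marked group $\langle X\cap H\rangle_H$ and the restrictions of $c$ and $f^e_n$ to it. There are at most $\chi^\cc=\chi$ possible triples, so we identify them with ordinals below $\chi$, independently of $e$. Choose $f^e_{n+1}$ such that $d^e_n(X)=\Psi(f^e_{n+1}\rest X)$ for all $X$.

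Put $f^e(x)=(f^e_n(x))_{n<\omega}$. Let $G_e$ be the copy of $E_e$ obtained by renaming $(a,x)$ as $(a,x,f^e(x))$ when $x\neq0$, and as $(a,0,\emptyset)$ when $x=0$. The union of all the $G_e$ has cardinality at most $\chi$.

\fbox{Compatibility} Let $e=(H,c)$, $e'=(H',c')$ and $S=\{x<\nu:f^e(x)=f^{e'}(x)\}$. If $X\subseteq S$ is non-empty and countable, then $d^e_n(X)=d^{e'}_n(X)$ for every $n$. Thus $\langle X\cap H\rangle_H=\langle X\cap H'\rangle_{H'}$ as marked groups, $c$ and $c'$ agree on this group, and the group is contained in $S$. Taking the countably directed union over $X$, we see that
\[D=(S\cap H)\cup\{0\}=(S\cap H')\cup\{0\}\]
is a common marked subgroup of $H$ and $H'$ on which $c$ and $c'$ agree. This is also true when $S$ is empty. The set $G_e\cap G_{e'}$ is the copy of $A\times D$, which is a common marked subgroup of $E_e$ and $E_{e'}$. So $G_e$ and $G_{e'}$ are compatible.

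Apply Lemma \ref{amalgam} to the family of all $G_e$, and enlarge the resulting group by Lemma \ref{ac}(1).
\end{proof}

We now pass to the limit as in the construction of special models; compare \cite[\S5]{GS} and \cite[\S1]{Sh17}.

\begin{theorem}\label{exist}
Let $\lambda>\cf(\lambda)=\aleph_0$. Assume that for every infinite $\nu<\lambda$ there is $\chi$ such that $\nu\leq\chi=\chi^\cc<\lambda$ and $\Code(\nu,\chi)$ holds. Then there is a purely universal $\aleph_1$-free group of cardinality $\lambda$.
\end{theorem}
\begin{proof}
Choose $\nu_0\leq\chi_0\leq\nu_1\leq\chi_1\leq\cdots$ below $\lambda$ with supremum $\lambda$, such that $\nu_n^{\aleph_0}=\nu_n$ and $\chi_n$ is as in the hypothesis for $\nu_n$. Let $U_0=0$, and obtain $U_{n+1}$ from $U_n$ by Lemma \ref{step} for $(\nu_n,\chi_n)$. Then $U=\bigcup_nU_n$ is $\aleph_1$-free and $|U|\leq\lambda$.

Let $G$ be $\aleph_1$-free with $|G|\leq\lambda$, and let $G^*$ be an absolutely closed pure extension of $G$. By Lemma \ref{closed}(3) there are closed subgroups $0=G_0\leq G_1\leq\cdots$ of $G^*$ with $|G_{n+1}|\leq\nu_n$ and $G\subseteq\bigcup_nG_n$. Each $G_{n+1}/G_n$ is absolutely closed by Lemma \ref{ac}(2).

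Suppose that a pure embedding $G_n\to U_n$ is given. The pushout $E=U_n\oplus_{G_n}G_{n+1}$ contains $G_{n+1}$ as a pure subgroup, and $E/U_n\cong G_{n+1}/G_n$. So $E$ embeds purely into $U_{n+1}$ over $U_n$, and the given map extends to a pure embedding $G_{n+1}\to U_{n+1}$. The union of these maps restricts to a pure embedding of $G$ into $U$. Taking $G$ free of rank $\lambda$ shows that $|U|=\lambda$.
\end{proof}

\begin{cor}\label{strong}
If $\lambda$ is an uncountable strong limit cardinal of countable cofinality, then there is a purely universal $\aleph_1$-free group of cardinality $\lambda$.
\end{cor}
\begin{proof}
Given $\nu<\lambda$, take $\chi=2^{(\nu^{\aleph_0})}$. There are only $\chi$ functions $F$ to consider in $\Code(\nu,\chi)$, so each can be coded by a constant function $f$.
\end{proof}

\section{Non-existence of universal groups}

Throughout this section $U$ is an infinite $\aleph_1$-free group, and supports refer to a fixed basis for $\widehat U$. The groups which fail to embed into $U$ will all be of the form $G(Y)$.

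\subsection{Two diagonal arguments}
The first result is the one announced in \cite[\S0]{Sh01}. We include a proof, which uses the simple black box as in \cite[\S1]{Sh17}.

\begin{lemma}\label{bb}
Some $\aleph_1$-free group of cardinality $|U|^{\aleph_0}$ does not embed into $U$.
\end{lemma}
\begin{proof}
Fix $\pi\in J\setminus\QQ$. Let $F$ be free on $a$ and $x_s$ for $s\in U^{<\omega}$. For $\eta\in U^\omega$ put $y_\eta=\sum_n2^nx_{\eta\rest n}+\varepsilon_\eta\pi a$, where $\varepsilon_\eta=1$ if $\sum_n2^n\eta(n)\in U$ and $\varepsilon_\eta=0$ otherwise. These elements have infinite, almost disjoint supports, so they form an admissible family $Y$.

Given a homomorphism $f:G(Y)\to U$, define $\eta$ recursively by $\eta(n)=f(x_{\eta\rest n})$. Then $f(y_\eta)=\sum_n2^n\eta(n)+\varepsilon_\eta\pi f(a)$ lies in $U$. This forces $\varepsilon_\eta=1$ and $\pi f(a)\in U$. So $f(a)=0$ by Lemma \ref{irr}.
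\end{proof}

We will use the following consequence of the Vandermonde determinant: if $t_1,\dots,t_k\in J$ are distinct and non-zero and $\sum_jr_jt_j^n=0$ for all large $n$, then every $r_j$ is $0$. The choice of $\pi$ in the next proof is a method of Corner \cite{Co}.

\begin{lemma}\label{small}
If $|U|<\cc$, then some $\aleph_1$-free group of cardinality $\aleph_1$ does not embed purely into $U$.
\end{lemma}
\begin{proof}
Choose $\pi\in J$ outside the field generated by all coordinates of all elements of $U$. Let $F$ be free on $x_n$ $(n<\omega)$ and $a_\alpha$ $(\alpha<\omega_1)$. Choose distinct non-zero $t_\alpha\in2J$. The elements $y_\alpha=\sum_nt_\alpha^nx_n+\pi a_\alpha$ form an admissible family $Y$.

Suppose that $f:G(Y)\to U$ is a pure embedding. Then the $f(a_\alpha)$ are independent modulo $2\widehat U$, so their supports do not all lie in the countable set $\bigcup_n\supp f(x_n)$. Choose $\alpha$ and $i\in\supp f(a_\alpha)$ outside this set. Then $f(y_\alpha)(i)=\pi f(a_\alpha)(i)$, contrary to the choice of $\pi$.
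\end{proof}

\subsection{Capturing supports}
Strassman's theorem (see \cite{Go}) states that a non-zero power series over $J$ whose coefficients tend to $0$ has finitely many zeros in $J$.

\begin{lemma}\label{capture}
Let $z_n\in\widehat U$ for $n<\omega$, and let $T\subseteq2J$ be uncountable. There is $t\in T$ such that $\supp\sum_nt^nz_n=\bigcup_n\supp z_n$.
\end{lemma}
\begin{proof}
The union is countable. For each $i$ in it, Strassman's theorem applied to $\sum_n2^nz_n(i)s^n$ shows that $\sum_nt^nz_n(i)=0$ for only finitely many $t\in2J$.
\end{proof}

\begin{lemma}\label{middle}
If $|U|<2^\cc$, then some $\aleph_1$-free group of cardinality $\cc$ does not embed into $U$.
\end{lemma}
\begin{proof}
Fix $\pi\in J\setminus\QQ$, let $T=2J\setminus\{0\}$, and let $F$ be free on $a$ and $x_n$ $(n<\omega)$. For $\varepsilon:T\to2$, let $Y_\varepsilon$ be the admissible family of elements $y^\varepsilon_t=\sum_nt^nx_n+\varepsilon(t)\pi a$. Suppose that for every $\varepsilon$ there is an embedding $f_\varepsilon:G(Y_\varepsilon)\to U$.

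By Lemma \ref{capture} there is $t\in T$ such that the supports of all $f_\varepsilon(x_n)$ lie in $\supp f_\varepsilon(y_t^\varepsilon)\cup\supp f_\varepsilon(a)$. For fixed $u,v\in U$, at most $\cc$ elements of $U$ are supported in $\supp u\cup\supp v$. So there are at most $|U|\cdot\cc<2^\cc$ possibilities for $f_\varepsilon\rest F$. Choose $\varepsilon\neq\varepsilon'$ with the same restriction, and $t$ with, say, $\varepsilon(t)=1$ and $\varepsilon'(t)=0$. Then
\[\pi f_\varepsilon(a)=f_\varepsilon(y^\varepsilon_t)-f_{\varepsilon'}(y^{\varepsilon'}_t)\in U,\]
which contradicts Lemma \ref{irr}.
\end{proof}

Lemma \ref{capture} also makes the club guessing invariants of \cite{KS} available for embeddings which are not pure. We need the following form of Shelah's club guessing.

\begin{lemma}\label{guess}
If $\mu$ is infinite and $\lambda>\mu^+$ is regular, there is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$ of order type $\mu$ such that every club of $\lambda$ contains a member of $\mathcal C$.
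\end{lemma}
\begin{proof}
For each $\delta<\lambda$ of cofinality $\mu^+$, fix a club of $\delta$ of order type $\mu^+$. Let $\mathcal Y$ consist of the proper initial segments of these clubs. Every club of $\lambda$ meets some member of $\mathcal Y$ in $\mu$ points.

We claim that there is a club $E$ such that every club contains a set $Y\cap E$ of size $\mu$ with $Y\in\mathcal Y$. Otherwise build decreasing clubs $(E_j)_{j<\mu^+}$ such that $E_{j+1}$ is a counterexample for $E_j$. Choose $Y\in\mathcal Y$ meeting $\bigcap_jE_j$ in $\mu$ points. Then the sets $Y\cap E_j$ decrease strictly for $\mu^+$ steps, although $|Y|=\mu$. This proves the claim. Let $\mathcal C$ consist of the initial segments of order type $\mu$ of the sets $Y\cap E$.
\end{proof}

\begin{lemma}\label{regular}
Assume that $|U|=\lambda\geq\cc$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$. Then some $\aleph_1$-free group of cardinality $\lambda$ does not embed into $U$.
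\end{lemma}
\begin{proof}
List $U$ without repetitions as $(u_\alpha)_{\alpha<\lambda}$. Take $\mathcal C$ from Lemma \ref{guess}, and write $C(i)$ for the $i$th element of $C\in\mathcal C$. For $u\in U$ let
\[\tr(u,C)=\{i<\mu:\supp u_\alpha\subseteq\supp u\text{ for some }\alpha\in[C(i),C(i+1))\}.\]
Each of these sets has size at most $\cc$. Since $\lambda\cdot\cc<\mu^{\aleph_0}$, there is an infinite set $\{i_n:n<\omega\}\subseteq\mu$ contained in none of them.

Let $F$ be free on $x_\alpha$ $(\alpha<\lambda)$ and $w_{C,n}$ $(C\in\mathcal C,\ n<\omega)$. Choose $T\subseteq2J\setminus\{0\}$ of size $\aleph_1$ whose elements have distinct squares, and put
\[y_{C,t}=\sum_n\bigl(t^{2n}w_{C,n}+t^{2n+1}x_{C(i_n)}\bigr)\qquad(C\in\mathcal C,\ t\in T).\]
The coordinates $w_{C,n}$ show that this family $Y$ is admissible.

Suppose that $f:G(Y)\to U$ is an embedding, and write $f(x_\alpha)=u_{\varphi(\alpha)}$. As $\varphi$ is injective, club many $\delta$ satisfy $\alpha<\delta\Leftrightarrow\varphi(\alpha)<\delta$ for all $\alpha$. Choose $C\in\mathcal C$ consisting of such $\delta$. Then $\varphi(C(i))\in[C(i),C(i+1))$ for all $i$. By Lemma \ref{capture} there is $t\in T$ such that the support of $u=f(y_{C,t})$ contains the support of every $f(x_{C(i_n)})$. So every $i_n$ lies in $\tr(u,C)$, a contradiction.
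\end{proof}

Lemmas \ref{bb}, \ref{small}, \ref{middle} and \ref{regular} give the following result. The case $\lambda=2^\cc$ is covered by Lemma \ref{bb}.

\begin{theorem}\label{negative}
Let $\lambda$ be uncountable. Assume that $\lambda\leq 2^{\cc}$, or $\lambda^{\aleph_0}=\lambda$, or $\lambda$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$ for some infinite $\mu$. Then there is no purely universal $\aleph_1$-free group of cardinality $\lambda$. If $\lambda\geq\cc$, there is no universal one.
\end{theorem}

\begin{cor}
Let $\lambda$ be uncountable.
\begin{enumerate}
\item Assume that $\lambda$ is a strong limit, or that GCH holds. Then there is a universal $\aleph_1$-free group of cardinality $\lambda$ if and only if there is a purely universal one, if and only if $\cf(\lambda)=\aleph_0$.
\item Assume SCH. If there is a purely universal $\aleph_1$-free group of cardinality $\lambda$, then $\cf(\lambda)=\aleph_0$ and $\lambda>2^\cc$.
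\item If $\lambda<\aleph_\omega$, there is no purely universal $\aleph_1$-free group of cardinality $\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
In each of these situations $\lambda^{\aleph_0}=\lambda$ if $\lambda\geq\cc$ and $\cf(\lambda)>\aleph_0$ (see \cite[Chapter 5]{Je}). Under GCH every limit cardinal is a strong limit. Now apply Theorem \ref{negative} and Corollary \ref{strong}.
\end{proof}

We have not been able to settle the following.

\begin{question}\label{left}\
\begin{enumerate}
\item Can there be a universal $\aleph_1$-free group of uncountable cardinality less than $\cc$?
\item Can there be one of cardinality $\lambda$ when $2^\cc<\mu<\lambda<\mu^{\aleph_0}$ and $\lambda$ is singular or equal to $\mu^+$?
\end{enumerate}
\end{question}

\section{Independence at $\aleph_\omega$}

The rest of the paper proves the following result.

\begin{theorem}\label{indep}
If ZFC is consistent, then each of the following is consistent with $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$ and $2^{\aleph_2}=2^{\aleph_\omega}=\aleph_{\omega+1}$.
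\begin{enumerate}
\item There is no universal $\aleph_1$-free group of cardinality $\aleph_\omega$.
\item There is a purely universal $\aleph_1$-free group of cardinality $\aleph_\omega$.
\end{enumerate}
\end{theorem}

We work over a ground model $V$ of GCH and put $\kappa=\aleph_{\omega+1}$. Stronger conditions are smaller.

\subsection{A model without a universal group}

\begin{proof}[Proof of Theorem \ref{indep}(1)]
Add $\kappa$ Cohen subsets of $\omega_2$, using conditions of size at most $\aleph_1$. This forcing adds no $\omega_1$-sequences, has the $\aleph_3$-chain condition, and gives the required arithmetic. Let $U$ be an $\aleph_1$-free group on $\aleph_\omega$ in the extension. It belongs to a model $V'$ generated by $\aleph_\omega$ of the Cohen sets. We work in $V'$ and let $c:\omega_2\to2$ be one of the remaining generic functions.

Fix $\pi\in J\setminus\QQ$, and let $F$ be free on $a$ and $x_\alpha$ $(\alpha<\omega_2)$. For $\delta<\omega_2$ of cofinality $\omega$, choose an increasing sequence $(\delta_n)$ with limit $\delta$ and put $z_\delta=\sum_n2^nx_{\delta_n}$. In the extension, the elements $z_\delta+c(\delta)\pi a$ form an admissible family $Y$.

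Suppose that some condition forces $f:G(Y)\to U$ to be an embedding. Below it, choose decreasing conditions $q_n$ and increasing ordinals $\alpha_n<\omega_2$ such that $q_n$ decides $f(a)$ and all $f(x_\alpha)$ for $\alpha<\alpha_n$, and specifies $c$ only below $\alpha_{n+1}$. Let $\delta=\sup_n\alpha_n$. The union of the $q_n$ decides $u=f(a)\neq0$ and $z=\widehat f(z_\delta)$, while both values of $c(\delta)$ remain possible. So $z$ and $z+\pi u$ both lie in $U$, which contradicts Lemma \ref{irr}.
\end{proof}

\subsection{The forcing}
For part (2), we force $\Code(\aleph_k,\aleph_{k+1})$ for all $k\geq2$ at once. Adding embeddings with almost disjoint ranges is a method of Shelah \cite{Sh90}, and using one level for each cardinal comes from Baumgartner \cite{Ba}. Small universal families at a single cardinal were forced by D\v{z}amonja and Shelah \cite{DzS}.

The difficulty here is that the colour of a countable set may depend on the generic decoding function at other countable sets. To keep this dependence well-founded, each level records ranks for the level below it.

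For $2\leq n<\omega$, an \emph{$n$-point} is a tuple $u=(k,\tau,x,\sigma)$ with
\[2\leq k<\omega,\qquad\tau<\omega_{k+1},\qquad x<\omega_k,\qquad\sigma\in\prod_{n\leq m\leq k}\omega_m.\]
Its \emph{type} is $(k,\tau)$ and its \emph{base} is $x$. Deleting $\sigma(n)$ gives an $(n+1)$-point $u^+$. When $n>k$, the sequence $\sigma$ is empty and $u^+=u$. For a set $Z$ of points, $Z^+=\{u^+:u\in Z\}$. A \emph{block} is a non-empty countable set of $n$-points of a single type.

Each index $\alpha<\kappa$ will be assigned a type $(k_\alpha,\tau_\alpha)$.

\begin{defin}
An \emph{$n$-piece} is a tuple $s=(I,B,(R_\alpha)_{\alpha\in I},\Phi)$ such that:
\begin{enumerate}
\item $I\subseteq\kappa$, $B$ is a set of $n$-points, and both have size less than $\aleph_n$.
\item $R_\alpha\subseteq B$ consists of points of type $(k_\alpha,\tau_\alpha)$ with distinct bases. If $n>k_\alpha$, it contains all $n$-points of this type.
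\item $\Phi$ is a partial function from the blocks contained in $B$ to $\omega_n$. If $Z\in\dom\Phi$ has type $(k,\tau)$ with $k<n$, then $\Phi(Z)=\tau$.
\end{enumerate}
The piece is \emph{full} if $\Phi$ is defined on every block contained in $B$. Its \emph{rank} is the least ordinal above all values of $\Phi$.

We write $t\leq s$ if each component of $t$ contains the corresponding component of $s$, and the sets $R^t_\alpha\setminus R^s_\alpha$ for $\alpha\in I^s$ are pairwise disjoint and disjoint from $B^s$.

An $n$-piece $s$ \emph{lies over} an $(n+1)$-piece $t$ if $I^s\subseteq I^t$, $(B^s)^+\subseteq B^t$, and $(R^s_\alpha)^+\subseteq R^t_\alpha$ for all $\alpha\in I^s$.
\end{defin}

If $t\leq s$ and $\alpha\neq\beta$ are in $I^s$, then
\begin{equation}\label{freeze}
R^t_\alpha\cap B^s=R^s_\alpha\qquad\text{and}\qquad R^t_\alpha\cap R^t_\beta=R^s_\alpha\cap R^s_\beta.
\end{equation}
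By GCH, an $n$-piece has fewer than $\aleph_n$ blocks, so its rank is less than $\omega_n$. Also by GCH, at most $\aleph_n$ many $n$-pieces lie over a given $(n+1)$-piece.

An \emph{$n$-stack} is a sequence $p=(p_m)_{n\leq m<\omega}$ in which $p_m$ is an $m$-piece lying over $p_{m+1}$. Stacks are ordered coordinatewise. We write $p|m=(p_j)_{j\geq m}$ and $p^+=p|(n+1)$. The symbols $I^p,B^p,R^p_\alpha,\Phi^p$, the rank $\rk(p)$, and the word \emph{full} always refer to the lowest piece $p_n$.

A \emph{scheme} consists of a type $(k,\tau)$, a $(k+1)$-stack $g$, and, for each non-empty countable $X\subseteq\omega_k$ and $2\leq m\leq k+1$, a set $W_m(X)$ of $m$-stacks with a function $v_X:W_m(X)\to\omega_m$. Each index $\alpha$ will be assigned a scheme $S_\alpha$, whose components we write as $k_\alpha,\tau_\alpha,g_\alpha,W^\alpha_m(X),v^\alpha_X$.

\begin{defin}
$\PP_n$ is the set of $n$-stacks $p$ such that the following hold for every $m\geq n$ and $\alpha\in I$, where $p_m=(I,B,(R_\beta)_{\beta\in I},\Phi)$.
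\begin{itemize}
\item[(P1)] If $m>k_\alpha$, then $p|m\leq g_\alpha|m$.
\item[(P2)] If $m\leq k_\alpha$ and $\beta\in I\setminus\{\alpha\}$, then every block contained in $R_\alpha\cap R_\beta$ is in $\dom\Phi$.
\item[(P3)] If $m\leq k_\alpha$, $Z\in\dom\Phi$, $Z\subseteq R_\alpha$, and $X$ is the set of bases of $Z$, then there is $w\in W^\alpha_m(X)$ with $p|m\leq w$ and $v^\alpha_X(w)=\Phi(Z)$.
\end{itemize}
For $g\in\PP_{n+1}$, the \emph{fibre} over $g$ is $\PP_n(g)=\{p\in\PP_n:p^+=g\}$.

A scheme is \emph{correct} if the following hold for every $X$.
\begin{itemize}
\item[(S1)] $g$ is a full member of $\PP_{k+1}$ and $W_{k+1}(X)=\{g\}$.
\item[(S2)] For $2\leq m\leq k$, the set $W_m(X)$ is the union, over $h\in W_{m+1}(X)$, of one maximal antichain of $\PP_m(h)$ consisting of full conditions.
\item[(S3)] $v_X(g)=\tau$, and $v_X(w)\geq\rk(w)$ for all $w\in W_m(X)$ with $m\geq3$.
\end{itemize}
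\end{defin}

Whether a stack is a condition depends only on the schemes of the indices occurring in it. Hence the correctness of a scheme depends only on the schemes of the indices occurring in its $g$, and these indices are bounded in $\kappa$. At any stage there are at most $\kappa^{\aleph_\omega}=\kappa$ correct schemes. One of them is the \emph{trivial} scheme, in which $k=2$, all stacks consist of empty pieces, and all values are $0$. So by recursion and bookkeeping we can choose $(S_\alpha)_{\alpha<\kappa}$ such that:
\begin{itemize}
\item $S_\alpha$ is correct, and only indices below $\alpha$ occur in it;
\item every correct scheme equals $S_\alpha$ for unboundedly many $\alpha$.
\end{itemize}
We will force with $\PP_2$. Note that the conclusion of (P3) also holds for $m=k_\alpha+1$, with $w=g_\alpha$, by (P1) and (S3). We include this case when quoting (P3).

\subsection{Properties of the forcing}
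Unions of pieces are taken componentwise.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $p\in\PP_n$ and $g\leq p^+$ in $\PP_{n+1}$, then $(p_n,g)\in\PP_n$. The union of a decreasing sequence in $\PP_n$ of length less than $\omega_n$ is a lower bound in $\PP_n$.
\item Let $p,r\in\PP_n$ and $g\leq p^+,r^+$ in $\PP_{n+1}$. Assume that $p_n\cup r_n$ is a piece below both $p_n$ and $r_n$, and that every block contained in $B^p\cap B^r$ is in $\dom\Phi^p\cap\dom\Phi^r$. Then $(p_n\cup r_n,g)\in\PP_n$.
\item Each $W^\alpha_m(X)$ is an antichain of $\PP_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion is immediate. For the second, (\ref{freeze}) shows that every instance of (P2) or (P3) in the union is already an instance in some member of the sequence. The same is clear for (P1).

(2) Clause (P1) is inherited. For (P2), if $\alpha,\beta$ both lie in $I^p$ or both lie in $I^r$, use (\ref{freeze}). Otherwise $R_\alpha\cap R_\beta\subseteq B^p\cap B^r$. For (P3), let $Z\subseteq R_\alpha$ and, by symmetry, $Z\in\dom\Phi^p$. If $\alpha\in I^p$, then $Z\subseteq R^p_\alpha$ by (\ref{freeze}), and the witness for $p$ works. Otherwise $Z\subseteq R^r_\alpha\cap B^p$, so $Z\in\dom\Phi^r$ and the witness for $r$ works.

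(3) We use downward induction from $m=k_\alpha+1$. If $w,w'\in W^\alpha_m(X)$ have a common extension, then $w^+=(w')^+$ by induction. The union of their lowest pieces is contained in that of the common extension, so it is a piece below both. As $w$ and $w'$ are full, (2) shows that they are compatible in their fibre. Hence $w=w'$.
\end{proof}

Let $g\in\PP_{n+1}$ be full, and let $p\in\PP_n$ satisfy $p^+\leq g$. Put
\[I_0=I^p\cap I^g,\qquad B_0=\{u\in B^p:u^+\in B^g\}.\]
We define $p\wedge g$ by $(p\wedge g)^+=g$, with lowest piece consisting of $I_0$, $B_0$, the sets $R^p_\alpha\cap B_0$ for $\alpha\in I_0$, and the restriction of $\Phi^p$ to the blocks contained in $B_0$.

\begin{lemma}\label{restrict}
In this situation:
\begin{enumerate}
\item $p\wedge g\in\PP_n(g)$ and $p\leq p\wedge g$. If $w$ is an $n$-stack with $p\leq w$ and $g\leq w^+$, then $p\wedge g\leq w$.
\item If $p\wedge g$ is full and $r\leq p\wedge g$ in $\PP_n(g)$, then there is $q\leq p,r$ in $\PP_n$ with $q^+=p^+$.
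\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (\ref{freeze}) at level $n+1$, we have $(R^p_\alpha\cap B_0)^+\subseteq R^g_\alpha$ for $\alpha\in I_0$. If $n>k_\alpha$, then $R^p_\alpha=R^g_\alpha\subseteq B_0$. So $p\wedge g$ is a stack. The sets $R^p_\alpha\setminus B_0$ for $\alpha\in I_0$ project into the pairwise disjoint sets $R^{p^+}_\alpha\setminus R^g_\alpha$, so $p\leq p\wedge g$. If $p\leq w$ and $g\leq w^+$, then $w_n$ lies over $g_{n+1}$. Thus $w_n$ is contained in the lowest piece of $p\wedge g$, and the required disjointness is inherited from $p\leq w$.

This last assertion gives (P1) for $p\wedge g$, since (P1) holds for $p$ and for $g$. Clause (P2) is inherited. For (P3), let $\alpha,Z,X$ be an instance at level $n$, and let $w$ be its witness for $p$. Then $Z^+\subseteq R^g_\alpha$, and $Z^+\in\dom\Phi^g$ because $g$ is full. By (P3) for $g$, there is $h\in W^\alpha_{n+1}(X)$ with $g\leq h$. Since $p^+\leq h,w^+$, Lemma \ref{basic}(3) gives $h=w^+$. Therefore $p\wedge g\leq w$.

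(2) We have $I^p\cap I^r=I_0$ and $B^p\cap B^r=B_0$. The functions $\Phi^p$ and $\Phi^r$ are defined and equal on every block contained in $B_0$. Suppose that $u\in R^p_\alpha$ and $u'\in R^r_\alpha$ have the same base. Both project into $R_\alpha^{p^+}$, so $u^+=(u')^+\in B^g$. Then $u\in R^p_\alpha\cap B_0\subseteq R^r_\alpha$, and so $u=u'$. Hence $p_n\cup r_n$ is a piece.

The points which it adds to the sets $R^p_\alpha$ form the sets $R^r_\alpha\setminus B_0$ for $\alpha\in I_0$. These avoid $B^p$, and they are pairwise disjoint because $r\leq p\wedge g$. So $p_n\cup r_n\leq p_n$. In the same way $p\leq p\wedge g$ gives $p_n\cup r_n\leq r_n$. Now apply Lemma \ref{basic}(2).
\end{proof}

The ranks are used in the next lemma.

\begin{lemma}\label{full}
Let $g\in\PP_{n+1}$ be full, and let $p\in\PP_n$ satisfy $p^+\leq g$.
\begin{enumerate}
\item There is $q\leq p$ such that $q^+=p^+$ and $q\wedge g$ is full.
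\item If $A$ is a maximal antichain of $\PP_n(g)$, there is $q\leq p$ with $q^+=p^+$ which is below a member of $A$.
\end{enumerate}
Moreover, the full conditions are dense in $\PP_n(g)$ and in $\PP_n$.
\end{lemma}
\begin{proof}
For a given $g$, (2) follows from (1) and Lemma \ref{restrict}(2).

We first describe how to add a block $Z\subseteq B^p$ with $Z\notin\dom\Phi^p$ to the domain of $\Phi^p$ without changing $p^+$. Let $Z$ have type $(k,\tau)$. If $k<n$, give it the value $\tau$. If $k\geq n$ and $Z$ is contained in no $R^p_\alpha$, give it the value $0$. Otherwise, by (P2), there is exactly one $\alpha$ with $Z\subseteq R^p_\alpha$. Let $X$ be the set of bases of $Z$, and assume:
\begin{itemize}
\item[(a)] $Z^+\in\dom\Phi^{p^+}$.
\end{itemize}
By (P3) there is $h\in W^\alpha_{n+1}(X)$ with $p^+\leq h$ and $v^\alpha_X(h)=\Phi^{p^+}(Z^+)$. Assume also:
\begin{itemize}
\item[(b)] Statement (2) holds with $h$ in place of $g$.
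\end{itemize}
By (S2) there are then $w\in W^\alpha_n(X)$ and $q\leq p,w$ with $q^+=p^+$. If $Z\in\dom\Phi^q$, we are done. If not, (P2) shows that $\alpha$ is still the only index with $Z\subseteq R^q_\alpha$. So giving $Z$ the value $v^\alpha_X(w)$ produces a condition.

We now prove (1), for fixed $n$ and all $p$, by induction on $\rk(g)$. If $Z^+\subseteq B^g$, then (a) holds because $g$ is full. By (S3),
\[\rk(h)\leq v^\alpha_X(h)=\Phi^g(Z^+)<\rk(g),\]
so (b) holds by induction. Thus any such $Z$ can be added. Taking unions at limit stages, we can add all the blocks of $p\wedge g$, of which there are fewer than $\aleph_n$. This may introduce new points, so we repeat the process $\omega_1$ times. As blocks are countable and $\omega_1<\omega_n$, the union $q$ is as required.

Density in $\PP_n(g)$ is the case $p^+=g$ of (1). For density in $\PP_n$, note that (b) is now always true. A block of type $(k,\tau)$ can be added at any level above $k$. By downward induction it can be added at any level $n\leq k$ as well, after first extending $p^+$ to secure (a). Iterating as before gives a full extension.
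\end{proof}

The next lemma is an analogue of Easton's lemma. For $D\subseteq\PP_n$, let $D^+$ be the set of $g\in\PP_{n+1}$ such that $D\cap\PP_n(h)$ is dense in $\PP_n(h)$ for every full $h\leq g$.

\begin{lemma}\label{easton}
If $D$ is dense and open in $\PP_n$, then $D^+$ is dense and open in $\PP_{n+1}$.
\end{lemma}
\begin{proof}
Openness is clear. Fix $g_0\in\PP_{n+1}$. We try to choose pairwise incompatible $p^i\in D$ for $i<\omega_{n+1}$ such that $p^i$ and $(p^i)^+$ are full and $(p^i)^+\leq g^i$. Here $g^i$ is the union of $g_0$ and the $(p^j)^+$ for $j<i$.

Suppose that this never stops. If $\cf(i)=\omega_n$, then $g^i$ is full, and the lowest piece of $p^i\wedge g^i$ lies over the lowest piece of $(p^j)^+$ for some $j<i$. At most $\aleph_n$ pieces lie over a given one. So by Fodor's lemma there are $i<i'$ of cofinality $\omega_n$ such that $p^i\wedge g^i$ and $p^{i'}\wedge g^{i'}$ have the same lowest piece. Then $r=(p^i_n,g^{i'})$ extends the full condition $p^{i'}\wedge g^{i'}$ in $\PP_n(g^{i'})$. By Lemma \ref{restrict}(2), $r$ is compatible with $p^{i'}$. As $r\leq p^i$, this is a contradiction.

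So the construction stops at some $i$. By Lemmas \ref{full} and \ref{basic}(1), every $p$ with $p^+\leq g^i$ is compatible with some $p^j$, $j<i$; otherwise an extension of $p$ could serve as $p^i$. Let $h\leq g^i$ be full and $p\in\PP_n(h)$. Choose $j<i$ and $r\leq p,p^j$. By Lemma \ref{restrict}(1), $r\wedge h\leq p,p^j$, so $r\wedge h\in D\cap\PP_n(h)$. Hence $g^i\in D^+$.
\end{proof}

\begin{lemma}\label{trees}
Let $k\geq2$ and $p\in\PP_2$. For each non-empty countable $X\subseteq\omega_k$, let $D_X\subseteq\PP_2$ be dense and open. There are $g\leq p|(k+1)$ and sets $W_m(X)$ satisfying (S1) and (S2) such that:
\begin{enumerate}
\item $W_2(X)\subseteq D_X$.
\item For $m\geq3$ and $h\in W_m(X)$, at most $\aleph_{m-1}$ members $w$ of $W_2(X)$ satisfy $w|m=h$. In particular $|W_2(X)|\leq\aleph_k$.
\item Every $q\in\PP_2$ with $q|(k+1)\leq g$ is compatible with a member of $W_2(X)$.
\end{enumerate}
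\end{lemma}
\begin{proof}
Put $D_{X,2}=D_X$ and $D_{X,m+1}=(D_{X,m})^+$. There are $\aleph_k$ sets $X$, so by Lemmas \ref{basic}(1), \ref{full} and \ref{easton} there is a full $g\leq p|(k+1)$ which lies in every $D_{X,k+1}$. Now descend through the levels. Over each full $h\in D_{X,m+1}$ already chosen, take a maximal antichain of $\PP_m(h)$ consisting of full members of $D_{X,m}$. This gives (1). Part (2) holds because fibres in $\PP_m$ have size at most $\aleph_m$. For (3), apply Lemma \ref{full}(2) at the levels $k,k-1,\dots,2$ in turn.
\end{proof}

\subsection{A model with a universal group}
Let $\Gamma$ be $\PP_2$-generic over $V$. By Lemma \ref{basic}(1), $V[\Gamma]$ has no new $\omega_1$-sequences of elements of $V$. Let $\Phi_m$ be the union of the functions $\Phi$ occurring at level $m$ in members of $\Gamma$. Call $\alpha$ \emph{active} if $\alpha\in I^p$ for some $p\in\Gamma$, and in this case let $R^\Gamma_\alpha$ be the union of the sets $R^p_\alpha$ for such $p$.

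\begin{lemma}\label{active}
If $p\in\PP_2$ and $p|(k_\alpha+1)\leq g_\alpha$, then some extension of $p$ forces that $\alpha$ is active. If $\alpha$ is active, then $R^\Gamma_\alpha$ has exactly one point with each base $x<\omega_{k_\alpha}$.
\end{lemma}
\begin{proof}
Add $\alpha$ at every level $m$ where it is absent. For $m\leq k_\alpha$ let $R_\alpha$ be empty. For $m>k_\alpha$ let it consist of all points of type $(k_\alpha,\tau_\alpha)$, and add these points to $B$. The result is a condition below $p$.

To add a point with base $x$, work down through the levels $m=k_\alpha,\dots,2$. If $R_\alpha$ has no such point at level $m$, take the one at level $m+1$ and choose $\sigma(m)<\omega_m$ so that the resulting $m$-point is outside $B$. Add it to $B$ and to $R_\alpha$. This creates no new instance of (P2) or (P3).
\end{proof}

\begin{lemma}\label{arith}
$\PP_2$ preserves cardinals. In $V[\Gamma]$ we have $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$, $2^{\aleph_2}=2^{\aleph_\omega}=\aleph_{\omega+1}$, and $\aleph_{k}^{\aleph_1}=\aleph_{k}$ for $2\leq k<\omega$.
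\end{lemma}
\begin{proof}
Given a name for a function from $\omega_k$ to the ordinals, apply Lemma \ref{trees}, letting $D_{\{x\}}$ decide its value at $x$. This shows that its range is covered by a ground model set of size $\aleph_k$. Hence $\aleph_{k+1}$ is preserved for each $k\geq2$, and $\aleph_1,\aleph_2$ are preserved by closure. It also follows that $\kappa$ has cofinality greater than every $\aleph_k$, so it is preserved. Larger cardinals are preserved because $|\PP_2|=\kappa$.

The same application shows that every subset of $\omega_k$ has a name built from at most $\aleph_k$ conditions. So $2^{\aleph_k}\leq\kappa$ for all $k$, and $2^{\aleph_\omega}\leq\kappa^{\aleph_0}=\kappa$. There are $\kappa$ indices with the trivial scheme, and all of them are active by Lemma \ref{active}. Their sets $R^\Gamma_\alpha$ give functions from $\omega_2$ to $\omega_2$. By (\ref{freeze}), any two of these agree on at most $\aleph_1$ points. Therefore $2^{\aleph_2}\geq\kappa$. The other equalities hold because no $\omega_1$-sequences are added.
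\end{proof}

\begin{theorem}\label{code}
In $V[\Gamma]$, the principle $\Code(\aleph_k,\aleph_{k+1})$ holds for every $k$ with $2\leq k<\omega$.
\end{theorem}
\begin{proof}
In $V$, fix injections $e_\gamma:\gamma\to|\gamma|$ for $\gamma<\omega_{k+1}$. Identify $\omega_{k+1}$ with the set of pairs $(\tau,\sigma)$, where $\tau<\omega_{k+1}$ and $\sigma\in\prod_{2\leq m\leq k}\omega_m$. A non-empty countable partial function $x\mapsto(\tau,\sigma_x)$ with constant first coordinate determines the block $Z_2$ of $2$-points $(k,\tau,x,\sigma_x)$. Put $Z_{m+1}=Z_m^+$, $\gamma_m=\Phi_m(Z_m)$ for $2\leq m\leq k$, and $\gamma_{k+1}=\tau$. Let $\Psi$ send this partial function to
\[e_{\gamma_{k+1}}^{-1}\circ\cdots\circ e_{\gamma_3}^{-1}(\gamma_2)\]
if this is defined. In all other cases let $\Psi$ take the value $0$.

Suppose that $p$ forces $\dot F$ to be a function from the non-empty countable subsets of $\omega_k$ to $\omega_{k+1}$. We find an extension of $p$ which forces that $\Psi$ codes $\dot F$.

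\fbox{The scheme} Apply Lemma \ref{trees}, letting $D_X$ consist of the conditions which decide $\dot F(X)$. We may assume that every condition forces $\dot F(X)<\omega_{k+1}$. For $w\in W_2(X)$, let $\xi_{k+1}(X,w)$ be the value which $w$ gives to $\dot F(X)$.

For $m=k+1,k,\dots,3$ in turn, suppose that ordinals $\xi_m(X,w)<\omega_m$ have been defined. For $h\in W_m(X)$, choose $v_X(h)<\omega_m$ which is at least $\rk(h)$ and exceeds $\xi_m(X,w)$ whenever $w|m=h$. This is possible by Lemma \ref{trees}(2). When $m=k+1$ we choose the same value $\tau$ for all $\aleph_k$ sets $X$. Then put
\[\xi_{m-1}(X,w)=e_{v_X(w|m)}(\xi_m(X,w))<\omega_{m-1}.\]
Finally put $v_X(w)=\xi_2(X,w)$ for $w\in W_2(X)$.

We have defined a correct scheme, so it is $S_\alpha$ for some $\alpha$. Since $g_\alpha\leq p|(k+1)$, Lemmas \ref{basic}(1) and \ref{active} give an extension of $p$ forcing that $\alpha$ is active. Assume that this extension lies in $\Gamma$.

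\fbox{The coding} Define $f(x)=(\tau,\sigma_x)$, where $(k,\tau,x,\sigma_x)\in R^\Gamma_\alpha$. Let $X\subseteq\omega_k$ be non-empty and countable, and let $Z_m$ be the blocks determined by $f\rest X$. By closure and Lemma \ref{full}, there is $q\in\Gamma$ in which $Z_m$ is contained in $R_\alpha$ and lies in $\dom\Phi$ at each level $2\leq m\leq k$. By (P3) there are $w_m\in W_m(X)$ with $q|m\leq w_m$ and $v_X(w_m)=\gamma_m$. Write $w=w_2$. Lemma \ref{basic}(3) gives $w_m=w|m$ for every $m$.

Thus $\gamma_2=\xi_2(X,w)$, and $e_{\gamma_m}^{-1}(\xi_{m-1}(X,w))=\xi_m(X,w)$ for $3\leq m\leq k+1$. It follows that $\Psi(f\rest X)=\xi_{k+1}(X,w)$. As $w\in\Gamma$, this is the value of $\dot F(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}(2)]
By Lemma \ref{arith}, $V[\Gamma]$ has the required arithmetic and satisfies $\aleph_{k+1}^{\cc}=\aleph_{k+1}$ for $k\geq2$. By Theorem \ref{code}, the hypothesis of Theorem \ref{exist} holds there for $\lambda=\aleph_\omega$.
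\end{proof}

\end{document}
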